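\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\convP}{\overset{p}{\longrightarrow}}
\newcommand{\convD}{\overset{d}{\longrightarrow}}

\title{A short proof of the dimension-agnostic\\ Gaussian limit of cross U-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Ramdas showed that a studentized cross U-statistic with a degenerate kernel is
asymptotically standard normal, uniformly over the null and whatever the dimension, under a
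single fourth-moment condition. Most of their proof is spent showing that a conditional variance
is rarely close to zero. They expand the kernel in eigenfunctions, derive one tail bound for a
large leading eigenvalue and another for a small one, and then combine the two. We replace this
part by one inequality, which follows in a few lines from the monotonicity of the projection onto
a ball, a device borrowed from Stein's method. The result is a self-contained proof of the full
theorem with no spectral theory and no case distinction. A finite-sample rate follows as a
by-product.
\end{abstract}

\noindent\textbf{Keywords:} cross U-statistics; degenerate kernels; sample splitting;
small-ball probability; studentization.

\section{Introduction}

This paper concerns the theorem that justifies calibrating a cross U-statistic with normal
quantiles. The statistic, due to Kim and Ramdas~\cite{KR}, is built in two stages:
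\begin{itemize}
\item[(A)] average a kernel $h(x,\cdot)$ over one half of the sample, producing a random function
$f_h(x)$, and
\item[(B)] compute the $t$-statistic of the values that $f_h$ takes on the other half.
\end{itemize}
The limit law of an ordinary degenerate U-statistic depends on the spectrum of $h$. The general
theorem of \cite[Theorem~4.2]{KR} says that the statistic above tends to $N(0,1)$, even when the
kernel and the distribution change with the sample size. The spectrum appears in neither the
hypothesis nor the conclusion of that theorem, yet the proof is organized around it. This suggests
a question:
\begin{quote}
\emph{Can one prove the Gaussian limit, under the same assumptions, by a single argument that
never looks at the eigenvalues of the kernel?}
\end{quote}
We show that one can, and that the proof becomes much shorter.

\subsection{Where does the difficulty lie?}

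Given the half of the sample that defines $f_h$, we face a $t$-statistic of i.i.d.\ centered
variables. It is nearly Gaussian when its Lyapunov ratio is small. The numerator of this ratio is a
conditional fourth moment, which Markov's inequality handles. The denominator is the square of the
conditional variance $\|f_h\|^2=\int f_h^2\,dP$. This variance need not concentrate: for a fixed
kernel of rank one, its rescaled version has a $\chi^2_1$ limit. What must be shown is that it is
rarely much smaller than its mean.

The proof in \cite[Appendix~G]{KR} does this as follows. It diagonalizes $h$, bounds the fourth
moment of the leading eigenfunction, and applies a Berry--Esseen bound to that eigenfunction. The
resulting estimate is useful only if the leading eigenvalue carries a sizable share of the squared
spectrum. For the opposite case, it bounds the variance of a quadratic statistic built from the
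iterated kernel and uses Chebyshev's inequality. The two estimates are then joined at a threshold.
Our proof differs in three ways.
\begin{itemize}
\item[(A)] \textbf{One inequality for every spectrum:} Lemma~\ref{lem:ball} replaces all the steps
just listed. It is proved in full, without eigenfunctions or any normal approximation.
\item[(B)] \textbf{One ratio for both parts of the statistic:} the same random Lyapunov ratio
controls the sample mean and the sample variance, so studentization needs no separate moment
calculation.
\item[(C)] \textbf{Only textbook inputs:} beyond elementary inequalities, the proof of the theorem
uses the classical Berry--Esseen theorem and the theorems of Slutsky and P\'olya. It uses no result
from~\cite{KR}.
\end{itemize}

\subsection{Some guiding intuition for bounding the conditional variance}

The function $f_h$ is an average of i.i.d.\ centered elements of $L^2(P)$, so we need to bound the
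probability that such an average falls in a small ball. For motivation, consider a centered
Gaussian vector $Z$ whose covariance $\Sigma$ has trace one, and let $\pi$ be the projection onto
the ball of radius $r$ about the origin. The Jacobian $D\pi$ is positive semidefinite outside the
ball and is the identity inside. Gaussian integration by parts gives
\[
\mP(\|Z\|\le r)\;\le\;\mE\,\mathrm{tr}\{\Sigma\,D\pi(Z)\}\;=\;\mE\langle Z,\pi(Z)\rangle\;\le\;r .
\]
Only the trace of $\Sigma$ enters, so it does not matter how the variance is spread across
directions. For an i.i.d.\ sum, we mimic integration by parts by adding one more summand and using
exchangeability.

\subsection{Some related work on cross U-statistics and small-ball bounds}

The theorem is due to Kim and Ramdas~\cite{KR}, who credit a comment of Martinez-Taboada for
helping to remove an eigenvalue condition from an earlier version. We keep their outer strategy:
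condition on one half of the data, compute a fourth moment, and argue along sequences of
distributions. Their proof is the only one we know of for the theorem in this generality.

Shekhar, Kim and Ramdas extend the method to two-sample testing~\cite{SKR1} and independence
testing~\cite{SKR2}. The changing-kernel theorem stated in \cite[Section~2.1]{SKR1} includes a
condition on the leading eigenvalue. Martinez-Taboada, Ramdas and Kennedy~\cite{MRK} apply the
method to treatment effects. Chatterjee and Ramdas~\cite{CR} and Li, Cai and Hu~\cite{LCH} obtain
Gaussian limits for a different statistic, which has a martingale structure.

The technique behind Lemma~\ref{lem:ball} is the concentration inequality approach to Stein's
method, developed for real sums by Chen and Shao~\cite{CS}, among others. The closest source is
Chen and Fang~\cite{CF}, who attach a bounded monotone map to each convex subset of $\mathbb{R}^d$.
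When the set is a single point, their map is the projection we use. They bound the probability of
shells around general convex sets, with constants that grow with the dimension.

Dimension-free bounds of Kolmogorov--Rogozin type for sums in Hilbert space go back at least to
Siegel~\cite{Siegel}; see also~\cite{Ananjevskii}. Lemma~\ref{lem:ball} is a bound of this kind, and
we claim no novelty for the phenomenon. Our contribution is to observe that the version needed for
cross U-statistics has a very short direct proof, and that it removes the entire spectral part of
the argument.

\subsection{Outline and notation}

Section~\ref{sec:main} states the small-ball lemma, the theorem and a rate of convergence.
Section~\ref{sec:conclusion} lists two further directions. Complete proofs are in
Appendix~\ref{app:proofs}. The results of~\cite{KR} on power, and those specific to mean and
covariance testing, are not revisited.

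We write $\Phi$ for the standard normal distribution function, $z_\alpha$ for its $\alpha$ quantile
and $\one[\cdot]$ for an indicator. The symbols $\mP_P$ and $\mE_P$ refer to i.i.d.\ sampling from
$P$, and we drop the subscript when $P$ is clear. Convergence in probability and in distribution
are denoted by $\convP$ and $\convD$.

\section{Results for degenerate cross U-statistics}\label{sec:main}

\subsection{The statistic and its moment condition}

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d.\ from a distribution $P$ on a measurable space, and let $h$
be a symmetric measurable real kernel. The space, $P$ and $h$ may all depend on $n$. Put
$m=\lfloor n/2\rfloor$, $k=n-m$ and $\mathcal{X}_2=(X_{m+1},\dots,X_n)$, and define
\[
f_h(x):=\frac1k\sum_{j=m+1}^n h(x,X_j),\qquad
\overline f_h:=\frac1m\sum_{i=1}^m f_h(X_i).
\]
The cross U-statistic is $\overline f_h$, and its studentized form is
\[
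T_h:=\frac{\sqrt m\,\overline f_h}{\sqrt{m^{-1}\sum_{i=1}^m\{f_h(X_i)-\overline f_h\}^2}} .
\]
We set $T_h=0$ when the denominator vanishes. The proof shows that this event has probability
tending to zero, so the convention does not affect the limit. The kernel is \emph{degenerate} under
$P$ if
\begin{equation}\label{eq:degenerate}
\mE_P[h(X_1,y)]=0\quad\text{for $P$-almost every }y .
\end{equation}
The moment condition of~\cite{KR} is expressed through
\[
\Delta_n(P):=\frac{n^{-1}\mE_P[h^4(X_1,X_2)]+\mE_P[h^2(X_1,X_3)h^2(X_2,X_3)]}
{n\{\mE_P[h^2(X_1,X_2)]\}^2}.
\]
Whenever we use this ratio, it is understood that $0<\mE_P[h^2(X_1,X_2)]<\infty$.

\subsection{A dimension-free small-ball bound}

The following lemma is what controls the conditional variance.

\begin{lemma}[Small-ball bound]\label{lem:ball}
Let $\xi_1,\dots,\xi_k$ be i.i.d.\ random elements of a real separable Hilbert space with
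$\mE\xi_1=0$ and $\mE\|\xi_1\|^2=1$, and let $S=k^{-1/2}\sum_{j=1}^k\xi_j$. Then for every $r>0$,
\[
\mP(\|S\|\le r)\;\le\;2r+\frac{\mE\|\xi_1\|^4}{kr^2}.
\]
\end{lemma}

We will apply it to the random functions $h(\cdot,X_j)\in L^2(P)$. Their norms have fourth moment
$\mE_P[h^2(X_1,X_3)h^2(X_2,X_3)]$, which is exactly the second term in the numerator of
$\Delta_n(P)$.

\subsection{The uniform Gaussian limit}

We can now state the theorem, with its original hypotheses and conclusion.

\begin{theorem}[Gaussian limit; Theorem 4.2 of \cite{KR}]\label{thm:main}
For each $n$, let $\mathcal{P}_{n,h}$ be a class of distributions. Assume that every sequence
$P_n\in\mathcal{P}_{n,h}$ satisfies \textup{(i)} the degeneracy condition~\eqref{eq:degenerate} for
each $n$, and \textup{(ii)} $\Delta_n(P_n)\to0$. Then
\[
\sup_{P\in\mathcal{P}_{n,h}}\ \sup_{z\in\mathbb{R}}\ \big|\mP_P(T_h\le z)-\Phi(z)\big|
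\longrightarrow0\qquad\text{as }n\to\infty .
\]
Consequently, $1-\Phi(T_h)$ is a dimension-agnostic $p$-value: whatever the ambient or intrinsic
dimension,
\[
\limsup_{n\to\infty}\ \sup_{P\in\mathcal{P}_{n,h}}\mP_P\big(1-\Phi(T_h)\le\alpha\big)\le\alpha
\qquad\text{for all }\alpha\in[0,1].
\]
\end{theorem}

The estimates in the proof hold for each $n$. Combining them with a known Berry--Esseen bound for
Student's statistic gives a rate.

\begin{corollary}[Finite-sample bound]\label{cor:rate}
There is an absolute constant $C$ such that, for all $n\ge2$ and all $h$ and $P$
satisfying~\eqref{eq:degenerate},
\[
\sup_{z\in\mathbb{R}}\big|\mP_P(T_h\le z)-\Phi(z)\big|\le C\,\Delta_n(P)^{1/6}.
\]
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item \emph{Discrete distributions.} The conditional variance may equal zero with positive
probability. That event lies inside the small ball, so neither result needs a continuity
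assumption.
\item \emph{Logical order.} Corollary~\ref{cor:rate} is not used to prove Theorem~\ref{thm:main}.
The bound for Student's statistic is needed only for the rate.
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The Gaussian limit of a studentized cross U-statistic follows from one fourth-moment identity, one
small-ball inequality and classical limit theory. The small-ball inequality sees the covariance
only through its trace, which explains why the spectrum of the kernel does not affect the limit.
Two directions remain.
\begin{itemize}
\item \emph{Sharper rates.} We do not claim that the exponent $1/6$ in Corollary~\ref{cor:rate} is
optimal, and it would be of interest to find the best one.
\item \emph{Other split statistics.} Lemma~\ref{lem:ball} does not involve a kernel. It may also
shorten the analysis of the two-sample and independence tests in~\cite{SKR1,SKR2}.
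\end{itemize}

\appendix

\section{Proofs}\label{app:proofs}

We use two classical facts in addition to Slutsky's theorem. The Berry--Esseen theorem
\cite[Section~XVI.5]{Feller} states that if $W_1,\dots,W_m$ are i.i.d.\ and centered with
$\sum_i\mE W_i^2=1$, then
\[
\sup_z\Big|\mP\Big(\sum_iW_i\le z\Big)-\Phi(z)\Big|\le C_0\sum_i\mE|W_i|^3
\]
for an absolute constant $C_0$. P\'olya's theorem states that distribution functions converging
pointwise to a continuous distribution function converge uniformly.

\subsection{Proof of Lemma~\ref{lem:ball}}

Let $\pi(a)$ be the point nearest to $a$ in the closed ball of radius $2r$ about the origin. For
all $a,b$ we have $\|a-\pi(a)\|^2+\|b-\pi(b)\|^2\le\|a-\pi(b)\|^2+\|b-\pi(a)\|^2$, which expands to
$\langle a-b,\pi(a)-\pi(b)\rangle\ge0$.

Let $\xi_0$ be a further independent copy of $\xi_1$, and put $\eta=\xi_0/\sqrt k$. If $\|S\|\le r$
and $\|\eta\|\le r$, then $\pi$ fixes both $S$ and $S+\eta$. Hence, in all cases,
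\begin{equation}\label{eq:pointwise}
\one[\|S\|\le r]\;\|\eta\|^2\,\one[\|\eta\|\le r]\;\le\;\langle\eta,\pi(S+\eta)-\pi(S)\rangle .
\end{equation}
We take expectations of both sides. By independence, the left side has mean
\[
\mP(\|S\|\le r)\,\frac{1-L}{k},\qquad\text{where}\quad
L:=\mE\big\{\|\xi_0\|^2\,\one[\|\xi_0\|>r\sqrt k]\big\}\le\frac{\mE\|\xi_1\|^4}{kr^2}.
\]
On the right, $\mE\langle\eta,\pi(S)\rangle=0$, because $\eta$ is centered and independent of $S$.
The $k+1$ summands of $S+\eta$ are exchangeable and $\mE\|S+\eta\|^2=(k+1)/k$, so
\[
\mE\langle\eta,\pi(S+\eta)\rangle=\frac{\mE\langle S+\eta,\pi(S+\eta)\rangle}{k+1}
\le\frac{2r\,\mE\|S+\eta\|}{k+1}\le\frac{2r}{k}.
\]
Thus \eqref{eq:pointwise} gives $\mP(\|S\|\le r)(1-L)\le2r$, and so $\mP(\|S\|\le r)\le2r+L$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a sequence $P=P_n\in\mathcal{P}_{n,h}$, write $\Delta=\Delta_n(P_n)$, and take $n$ large enough
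that $\Delta<\infty$. Multiplying $h$ by a positive constant changes neither $T_h$ nor $\Delta$, so
we assume $\mE[h^2(X_1,X_2)]=1$. Let $\|\cdot\|$ be the norm of $L^2(P)$, and define
\[
g:=\frac1{\sqrt k}\sum_{j=m+1}^nh(\cdot,X_j)=\sqrt k\,f_h,\qquad
Q:=\frac1m\int g^4\,dP,\qquad \kappa:=\frac{Q}{\|g\|^4},
\]
with $\kappa=\infty$ if $\|g\|=0$. All three are functions of $\mathcal{X}_2$.

\medskip
\noindent\textbf{$\bullet$ The Lyapunov ratio $\kappa$ tends to zero.}
Put $v(y):=\|h(\cdot,y)\|^2$. Then $\mE[v(X_1)]=1$ and
\[
\Delta=\frac{\mE[h^4(X_1,X_2)]}{n^2}+\frac{\mE[v^2(X_1)]}{n}.
\]
By symmetry and~\eqref{eq:degenerate}, for almost every $x$ the variables $h(x,X_j)$ are i.i.d.\
with mean zero and variance $v(x)$. Expand the fourth power of their sum and integrate over $x$.
Since $m\ge n/3$ and $k\ge n/2$, this gives
\begin{equation}\label{eq:Q}
\mE Q=\frac{\mE[h^4(X_1,X_2)]+3(k-1)\,\mE[v^2(X_1)]}{mk}\le9\Delta .
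\end{equation}
The functions $h(\cdot,X_j)$ are i.i.d.\ centered elements of $L^2(P)$ with squared norms
$v(X_j)$.\footnote{The kernel is measurable for $\mathcal{A}\otimes\mathcal{A}$ with $\mathcal{A}$
a countably generated sub-$\sigma$-field, so $L^2(P)$ may be taken separable. Measurability of
$y\mapsto h(\cdot,y)$, set to zero on the null set where $v(y)=\infty$, follows from Fubini's
theorem. So does centering:
$\mE\langle h(\cdot,X_j),u\rangle=\int u(x)\,\mE[h(x,X_j)]\,dP(x)=0$ for every $u\in L^2(P)$.}
Lemma~\ref{lem:ball} therefore gives, for every $r>0$,
\begin{equation}\label{eq:g}
\mP(\|g\|\le r)\le2r+\frac{\mE[v^2(X_1)]}{kr^2}\le2r+\frac{2\Delta}{r^2}.
\end{equation}
By \eqref{eq:Q}, \eqref{eq:g} and Markov's inequality, for every $\epsilon>0$,
\[
\mP(\kappa>\epsilon)\le\mP(\|g\|\le r)+\mP(Q>\epsilon r^4)
\le2r+\frac{2\Delta}{r^2}+\frac{9\Delta}{\epsilon r^4}.
\]
Letting $n\to\infty$ and then $r\to0$ shows that $\kappa\convP0$.

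\medskip
\noindent\textbf{$\bullet$ The statistic is asymptotically Gaussian.}
For $i\le m$, let $W_i:=g(X_i)/(\sqrt m\,\|g\|)$, with $W_i=0$ if $\|g\|=0$. Put $A:=\sum_iW_i$ and
$B:=\sum_iW_i^2$. By scale invariance,
\begin{equation}\label{eq:T}
T_h=\frac{A}{\sqrt{B-A^2/m}}\qquad\text{whenever }B-A^2/m>0 .
\end{equation}
Condition on $\mathcal{X}_2$ and suppose $\kappa<\infty$. The $W_i$ are then i.i.d., they are
centered by~\eqref{eq:degenerate}, and
\[
\sum_i\mE[W_i^2\mid\mathcal{X}_2]=1,\qquad
\sum_i\mE[W_i^4\mid\mathcal{X}_2]=\kappa,\qquad
\sum_i\mE[|W_i|^3\mid\mathcal{X}_2]\le\sqrt\kappa ,
\]
where the last bound follows from the first two by Cauchy--Schwarz. Apply the Berry--Esseen theorem
to $A$ and Chebyshev's inequality to $B$, and average over $\mathcal{X}_2$, using the trivial bound
$1$ when $\kappa=\infty$:
\[
\sup_z|\mP(A\le z)-\Phi(z)|\le\mE\min\{1,C_0\sqrt\kappa\},\qquad
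\mP(|B-1|>\epsilon)\le\mE\min\{1,\kappa/\epsilon^2\}.
\]
Both bounds tend to zero because $\kappa\convP0$. Hence $A\convD N(0,1)$ and $B-A^2/m\convP1$. In
particular, \eqref{eq:T} applies with probability tending to one, and Slutsky's theorem gives
$T_h\convD N(0,1)$.

\medskip
\noindent\textbf{$\bullet$ Uniformity and the $p$-value.}
By P\'olya's theorem, $\sup_z|\mP_{P_n}(T_h\le z)-\Phi(z)|\to0$ for every sequence
$P_n\in\mathcal{P}_{n,h}$. Choosing each $P_n$ to come within $1/n$ of the supremum over
$\mathcal{P}_{n,h}$ proves the first claim. For $\alpha\in(0,1)$, taking left limits in $z$ gives
\[
\mP_P\big(1-\Phi(T_h)\le\alpha\big)=1-\mP_P(T_h<z_{1-\alpha})\longrightarrow\alpha
\]
uniformly over $P\in\mathcal{P}_{n,h}$. The cases $\alpha=0$ and $\alpha=1$ are trivial, since
$T_h$ is finite. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

Bentkus and G\"otze~\cite[Theorem~1.1]{BG} prove the following. Let $Y_1,\dots,Y_m$ be i.i.d.\ and
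centered with $0<\mE Y_1^2<\infty$, and let
$t=\sqrt m\,\overline Y/\{m^{-1}\sum_i(Y_i-\overline Y)^2\}^{1/2}$, with $t=0$ if the denominator
vanishes. Then, for an absolute constant $C_1$,
\[
\sup_z|\mP(t\le z)-\Phi(z)|\le\frac{C_1\,\mE|Y_1|^3}{\sqrt m\,(\mE Y_1^2)^{3/2}} .
\]
Keep the notation of the previous proof. We may assume $\Delta\le1$, since otherwise the claim
holds with $C=1$. On the event $\|g\|>r$, this bound applies conditionally to $Y_i=W_i$ and is at
most $C_1\sqrt\kappa\le C_1\sqrt Q/r^2$. By \eqref{eq:Q}, \eqref{eq:g} and Jensen's inequality,
\[
\sup_z|\mP(T_h\le z)-\Phi(z)|\le2r+\frac{2\Delta}{r^2}+\frac{3C_1\sqrt\Delta}{r^2}.
\]
With $r=\Delta^{1/6}$, the right side is at most $(4+3C_1)\Delta^{1/6}$. \qed

\end{document}
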